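# Obstacle Avoidance in Arbitrary Workspaces via Hybrid Feedback with a Single Jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a point vehicle that must reach a target in $\mathbb R^n$ among obstacles of arbitrary number, shape and arrangement. Whenever the free space is connected, we construct a hybrid feedback with two smooth modes that avoids the obstacles, renders the target globally asymptotically stable, and equals the nominal linear feedback outside an arbitrarily thin layer around the obstacles. If the boundary of the free space is bounded, every solution jumps at most once. Two modes and one jump are both optimal. For $n\ge3$ the boundedness condition cannot be removed: in some workspaces no such feedback with finitely many modes has a uniform bound on its jumps. For arbitrary disjoint ellipsoids, we also give a two-mode, one-jump law in closed form.

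## I. Introduction

Steering a robot to a goal without collisions is a basic problem of feedback design. Artificial potential fields [2] treat it by gradient descent, but may have spurious local minima. Navigation functions have no such minima and exist on every smooth, compact, connected workspace [3]. Explicit laws that converge from almost every initial condition have been obtained from curvature conditions [4], harmonic functions [5] and changes of coordinates [6].

Convergence from *every* initial condition is topologically impossible for a continuous static feedback in the presence of a bounded obstacle. Hybrid feedback removes this obstruction [7]. Berkane, Bisoffi and Dimarogonas [1] obtained safety and global asymptotic stability for $I$ ellipsoids in $\mathbb R^n$. Their law is minimally invasive, meaning that it alters the nominal feedback only near the obstacles. Its logic variables take $3I$ values, and its stability theorem [1, Thm. 2] needs the ellipsoids to be "sufficiently disjoint", which is stronger than disjoint.

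Later work covers planar convex obstacles [8], planar non-convex obstacles [9], and convex obstacles in any dimension [10]. The laws in [9], [10] store the point at which an obstacle was met, and switch at each obstacle that blocks the way. Non-convex obstacles in three dimensions are listed as a further problem in [8].

A second line of work gives general existence results without a minimal invasiveness requirement. Asymptotically controllable systems can be stabilized by hybrid feedback with a system-dependent set of modes [11]. Montgomery and Sanfelice [12] showed that one bit suffices on a compact connected manifold, by switching between a Morse gradient and a "breeze" that blows past its unstable equilibria. Stochastic stabilization on bounded smooth domains is treated in [13].

This paper establishes the following.

- Minimally invasive global navigation is possible with two modes in **every connected open free space** (Theorem 1). No convexity, smoothness, finiteness or separation is assumed, and connectedness is necessary.
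- If the boundary is bounded, **one jump** suffices, from any initial position and mode (Theorem 2). Neither number can be lowered (Proposition 1).
- For $n\ge3$ there are free spaces with unbounded boundary in which no uniform bound on the jumps is possible (Theorem 3).
- In the setting of [1], two modes and one jump are achieved in closed form, without sufficient disjointness (Theorem 4).

The main tool is a potential without spurious minima that equals $\|x\|^2$ outside the layer. Its construction adapts the chains of subharmonic bumps used by Demailly [15] to prove a theorem of Greene and Wu [14]. Producing a second potential by warping the first, and switching to the lower one, is the synergistic method of Mayhew and Teel [16]. Using a single bit to escape Morse saddles is the idea of [12]. Like [1], and unlike the range-sensor laws [8]–[10], our design uses the shapes of the obstacles. In the general case it is an existence result that involves generic choices.

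*Structure.* Sections II and III fix the notation and the problem. Section IV builds the controller, Section V states the results, and Section VI treats ellipsoids. The proofs are collected in the Appendix.

## II. Preliminaries

We write $B(p,r)$ and $\bar B(p,r)$ for open and closed Euclidean balls, $\mathcal S^\circ$ for the interior of a set $\mathcal S$, and $\Delta$ for the Laplacian. Smooth means $C^\infty$, and orbit means forward orbit. A Morse function is a smooth function whose critical points are all nondegenerate.

### A. Topological Facts

We use four classical facts. In the first two, $\Omega\subset\mathbb R^n$ is open.

**Fact 1** ([18, Ch. 6, Thm. 1.2]). Given a smooth $V:\Omega\to\mathbb R$ and a continuous $\eta:\Omega\to(0,\infty)$, there is a Morse function $V'$ such that all derivatives of $V'-V$ of order $0$, $1$ and $2$ are bounded pointwise by $\eta$.

**Fact 2.** Let $V$ be a Morse function on $\Omega$ with compact sublevel sets. Every orbit of $-\nabla V$ converges to a critical point. By the stable manifold theorem, a critical point whose Hessian has a negative eigenvalue attracts a set of measure zero.

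**Fact 3.** A finite subset of a compact connected manifold without boundary, of positive dimension, can be moved into any nonempty open subset by a smooth isotopy. This is evident on a circle. In higher dimensions, apply the homogeneity lemma [19, §4] to one point at a time, in the complement of the others.

**Fact 4** ([20, §5.9]). The region of attraction of an asymptotically stable equilibrium of a locally Lipschitz vector field is contractible.

Connectedness of the free space enters only through the next lemma.

**Lemma 1.** *Let $\mathcal D,\Omega$ be open sets with $\mathcal D\cup\Omega=\mathbb R^n$ and $\Omega$ connected. Then $\mathcal D'\cap\Omega$ is connected for each component $\mathcal D'$ of $\mathcal D$.*

### B. Bumps

For $0<\delta<\rho$, the *bump* with center $p$ and radii $(\delta,\rho)$ is the smooth function that vanishes outside $B(p,\rho)$ and is given inside by
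$$
b(x):=\exp\Big(-\frac{\lambda}{\rho^2-\|x-p\|^2}\Big),\qquad \lambda:=\frac{(n+4)\rho^4}{\delta^2}.
$$

**Lemma 2.** *$\Delta b(x)>0$ whenever $\delta\le\|x-p\|<\rho$.*

### C. Hybrid Systems Framework

A *hybrid feedback* on $\Omega$ has a finite set $\mathcal Q$ of modes. Each mode $q$ has a locally Lipschitz map $\kappa_q:\Omega\to\mathbb R^n$ and relatively closed sets $\mathcal F_q,\mathcal J_q$ whose union is $\Omega$. With a jump map $\mathbf L$ whose values are nonempty subsets of $\mathcal Q$, the closed loop is
$$
\begin{cases}
\dot x=\kappa_q(x),\quad \dot q=0, & x\in\mathcal F_q,\\
x^+=x,\quad q^+\in\mathbf L(x,q), & x\in\mathcal J_q.
\end{cases}\tag{1}
$$
Solutions are understood as in [17] and need not be unique. A solution is maximal if it has no proper extension, and complete if its hybrid time domain is unbounded.

## III. Problem Formulation

The vehicle obeys $\dot x=u$, and the target is the origin. The obstacles form a nonempty closed set $\mathcal O\subset\mathbb R^n$, which includes the exterior of the workspace if there is one. The free space is $\Omega:=\mathbb R^n\setminus\mathcal O$.

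**Assumption 1.** $n\ge2$ and $0\in\Omega$.

**Assumption 2.** $\Omega$ is connected.

Without Assumption 2, some initial positions have no safe path to the target.

Let $d(x)$ be the distance from $x$ to $\mathcal O$. Fix a gain $k>0$ and an arbitrarily small $\epsilon\in(0,d(0))$, and set
$$
\mathcal N_\epsilon:=\{0<d<\epsilon\},\qquad \mathcal W_\epsilon:=\{d\ge\epsilon\}.
$$
The objectives are:

i) every maximal solution is complete, and its position stays in a compact subset of $\Omega$;

ii) $\{0\}\times\mathcal Q$ is globally asymptotically stable;

iii) $\kappa_q(x)=-kx$ for all $x\in\mathcal W_\epsilon$ and all $q\in\mathcal Q$.

Objective iii) corresponds to the preservation property of [1, Prop. 1].

## IV. Hybrid Control for Obstacle Avoidance

### A. The Potential

The potential can be pictured as the bowl $\|x\|^2$ with a narrow gutter around each obstacle. Each gutter drains near its point closest to the target. To exclude local minima we use an inequality on the Laplacian, because such inequalities are preserved by sums.

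**Definition 1.** A function $w$ has a *profile* $\Phi$ if $w(x)=\Phi(\|x\|^2)$ on a neighborhood of $\mathcal W_\epsilon$, where $\Phi:[0,\infty)\to[0,\infty)$ is smooth, nonincreasing and compactly supported. A smooth function $w\ge0$ with compact support in $\Omega$ is *admissible* if it has a profile and $\Delta w\ge0$ on $\mathcal N_\epsilon$.

**Lemma 3.** *(a) For each compact $Z\subset\mathcal N_\epsilon$, some admissible $w$ satisfies $w>0$ and $\Delta w>0$ on $Z$.*

*(b) For each $\rho>0$, some admissible function has a profile with $\Phi'<0$ on $[0,\rho^2)$.*

Summing such functions and inverting the resulting profile gives the potential.

**Lemma 4.** *There is a Morse function $V:\Omega\to[0,\infty)$ with compact sublevel sets such that:*

- *$V(x)=\|x\|^2$ on a neighborhood of $\mathcal W_\epsilon$;*
- *$V(x)>0$ for $x\neq0$;*
- *the Hessian of $V$ has a negative eigenvalue at every nonzero critical point.*

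Let $\mathcal C\subset\mathcal N_\epsilon$ be the set of nonzero critical points. Each compact subset of $\Omega$ contains finitely many of them. Put $g:=-\frac k2\nabla V$. By Fact 2, the region of attraction $\mathcal R$ of the origin under $g$ is open and dense in $\Omega$.

### B. Control Input

Let $\mathcal K$ be the set on which the nominal feedback is required. Thus $\mathcal K=\mathcal W_\epsilon$, except in Theorem 2(b). Take a smooth vector field $f$ on $\Omega$ with
$$
\nabla V^\top f<0\ \text{ outside }\mathcal C\cup\{0\},\qquad f(x)=-kx\ \text{ near }\mathcal K. \tag{2}
$$
For instance, $f=g$ satisfies (2).

For each $c\in\mathcal C$, choose
$$
0<\rho_c<\min\big\{1,\ d(c)/2,\ \epsilon-d(c),\ \operatorname{dist}(c,\mathcal C\setminus\{c\})/3\big\}.
$$
The balls $\bar B(c,\rho_c)$ are pairwise disjoint, lie in $\mathcal N_\epsilon$, and form a locally finite family in $\Omega$. Next choose vectors $v_c$ with
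$$
\|v_c\|<\rho_c/2,\qquad V(c+v_c)<V(c),\qquad V(c-v_c)<V(c). \tag{3}
$$
Because of the negative Hessian eigenvalue, the vectors satisfying (3) form an open set with points arbitrarily close to $0$.

Let $\zeta_c$ be a smooth cutoff supported in $B(c,\rho_c)$ and equal to $1$ on $\bar B(c,\rho_c/2)$. The time-one map $\varphi$ of the vector field $\sum_c\zeta_cv_c$ is a diffeomorphism of $\Omega$. It is the identity near $\mathcal W_\epsilon$, and $\varphi^{\pm1}(c)=c\pm v_c$. Define
$$
V_0:=V,\quad f_0:=f,\qquad V_1:=V\circ\varphi^{-1},\quad f_1:=(D\varphi\,f)\circ\varphi^{-1}.
$$

Both fields equal $-kx$ on an open set $\mathcal G\supset\mathcal K$. Take $r>0$ with $B(0,r)\subset\mathcal G$, and a smooth $\omega:\Omega\to[0,1]$ equal to $0$ on $\mathcal K$ and to $1$ outside $\mathcal G$. For $q\in\mathcal Q:=\{0,1\}$, the input is
$$
\kappa_q:=\Big(1-\omega+\frac{\omega\,kr}{\sqrt{k^2r^2+\|f_q\|^2}}\Big)f_q. \tag{4}
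$$
The scalar factor lies in $(0,1]$, so it limits the speed without changing the orbits.

### C. Flow Sets, Jump Sets and Mode Selection

By (3) and continuity, there are radii $\delta_c\in(0,\rho_c)$ such that
$$
V(\varphi(y))<V(y)\quad\text{and}\quad V(\varphi^{-1}(y))<V(y)\qquad\text{for all }y\in\bar B(c,\delta_c). \tag{5}
$$
The controller is completed by
$$
\mathcal J_0:=\bigcup_{c\in\mathcal C}\bar B(c,\delta_c),\quad
\mathcal J_1:=\varphi(\mathcal J_0),\quad
\mathcal F_q:=\Omega\setminus\mathcal J_q^\circ,\quad
\mathbf L(x,q):=\{1-q\}. \tag{6}
$$
Each mode both avoids the obstacles and approaches the target. A jump serves only to escape an unstable equilibrium of the current mode.

## V. Main Results

### A. Forward Invariance and Global Asymptotic Stability

**Theorem 1.** *Under Assumptions 1–2, for every $k>0$ and $\epsilon\in(0,d(0))$, the two-mode feedback (4), (6) achieves objectives i)–iii). The maps $\kappa_0,\kappa_1$ are smooth and satisfy $\|\kappa_q(x)\|\le k\|x\|$. Every solution has finitely many jumps, all of which occur in $\mathcal N_\epsilon$.*

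### B. Number of Jumps

**Theorem 2.** *Let Assumptions 1–2 hold.*

*(a) If $\partial\Omega$ is bounded, then $f$, $v_c$ and $\delta_c$ can be chosen so that Theorem 1 holds and every solution jumps at most once.*

*(b) The same is true for arbitrary $\Omega$ if objective iii) is required only on $\mathcal K=\mathcal W_\epsilon\cap\bar B(0,R)$, for any prescribed $R>0$.*

The boundary in (a) may be irregular and have infinitely many components, so $\mathcal C$ may be infinite. Infinitely many orbits must then be kept away from a fixed neighborhood of $\mathcal C$, which the next lemma accomplishes.

**Lemma 5.** *In both cases of Theorem 2, there are a field $f$ satisfying (2), vectors $v_c$ satisfying (3), and radii $e_c\in(0,\rho_c)$ with the following property. The $f$-orbits of all the points $c\pm v_c$ converge to $0$ and avoid $\mathcal E:=\bigcup_{c\in\mathcal C}\bar B(c,e_c)$.*

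The classical topological obstruction shows that Theorem 2 is optimal.

**Proposition 1.** *Suppose that $\Omega$ is not contractible, as is the case when $\mathcal O$ is bounded. Every hybrid feedback achieving i)–ii) has at least two modes, and from each mode some solution jumps.*

It is natural to expect Theorem 2(a) to hold without boundedness. This is false, even if more modes and more jumps are allowed.

**Theorem 3.** *For each $n\ge3$ there is a free space satisfying Assumptions 1–2, whose obstacles are congruent compact sets at mutual distance at least $6$, with the following property. Every hybrid feedback achieving i)–iii) with $\epsilon=1$ has solutions with arbitrarily many jumps.*

### C. Complementary Properties

*1) Closed workspaces and robustness.* In [1] the vehicle may start on the boundary of an obstacle. This is also possible here when the boundary is smooth.

**Proposition 2.** *Under Assumptions 1–2, let $\Omega$ be the interior of a closed set $\mathcal W\subset\mathbb R^n$ that is a smooth manifold with compact boundary. The feedback of Theorem 2(a) can be chosen so that the sets $\mathcal J_q$ are compact and the maps $\kappa_q$ extend smoothly to $\mathcal W$, pointing strictly inward on $\partial\mathcal W$. With $\mathcal F_q:=\mathcal W\setminus\mathcal J_q^\circ$, all maximal solutions from $\mathcal W$ are complete, stay in $\mathcal W$ and jump at most once, and ii)–iii) hold.*

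This system has closed flow and jump sets and continuous maps, so it satisfies the hybrid basic conditions [17, Assumption 6.5]. Its asymptotic stability is therefore robust in the sense of [17, Thm. 7.21].

*2) Obstacle-by-obstacle design.* If several jumps are acceptable, the vehicle does not need to know of an obstacle until it comes within distance $\epsilon$ of it.

**Proposition 3.** *Let $\mathcal O$ be the union of closed sets $\mathcal O_1,\dots,\mathcal O_I$ at mutual distances greater than $2\epsilon$, each with connected complement. Let $\kappa_q^i,\mathcal J_q^i$ be given by Theorem 1 for $\mathcal O_i$ alone. Use $\kappa_q^i$ within distance $\epsilon$ of $\mathcal O_i$ and $-kx$ elsewhere. Set $\mathcal J_q:=\bigcup_i\mathcal J_q^i$, with $\mathcal F_q$ and $\mathbf L$ as in (6). Then the conclusions of Theorem 1 hold.*

*3) Vehicles with volume.* For a ball of radius $r_v<d(0)$, apply the results to the component of $\{d>r_v\}$ that contains the origin. This component consists of exactly the positions from which the ball can reach the target without contact.

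## VI. A Closed-Form Law for Ellipsoids

We return to the setting of [1]. Let $h_i(x):=\|E_i(x-c_i)\|$ with $E_i$ positive definite, for $i=1,\dots,I$. Assume only that $n\ge2$ and that the ellipsoids $\mathcal O_i:=\{h_i\le1\}$ are pairwise disjoint and do not contain $0$. Let $\mathcal W:=\bigcap_i\{h_i\ge1\}$.

We shrink the obstacles by a change of coordinates, as in the navigation transformation [6], until no obstacle shadows another. The parameters are chosen in this order.

1. Take $\eta>0$ so that the sets $\{h_i\le1+2\eta\}$ are pairwise disjoint and lie in $\{d<\epsilon\}$. Put $\hat{\mathcal O}_i:=\{h_i\le1+\eta\}$.
2. Take points $a_i\in\mathcal O_i^\circ$ with distinct directions $a_i/\|a_i\|$. Then take $\delta\in(0,1)$ so small that no ray from $0$ meets two of the sets $\mathcal P_i:=a_i+\delta(\hat{\mathcal O}_i-a_i)$.
3. Take a smooth nondecreasing $\sigma$ equal to $\delta$ on $(-\infty,1+\eta]$ and to $1$ on $[1+2\eta,\infty)$. Take a smooth $\zeta\ge0$ with $\zeta(1)=1$ and $\zeta=0$ on $[1+\eta,\infty)$.
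4. Take $b_i^0,b_i^1\in\mathcal O_i^\circ$ so that the two vectors $p_i^q:=a_i+\delta(b_i^q-a_i)$, $q=0,1$, are linearly independent.

On $\{h_i\le1+2\eta\}$, put $s:=\sigma\circ h_i$ and $T(x):=a_i+s(x)(x-a_i)$, and define for $x\in\mathcal W$
$$
\kappa_q(x):=-\frac ks\Big(I_n-\frac{(x-a_i)\nabla s^\top}{s+\nabla s^\top(x-a_i)}\Big)T(x)+M\zeta(h_i(x))(x-b_i^q). \tag{7}
$$
Elsewhere, put $T(x):=x$ and $\kappa_q(x):=-kx$. The gain $M$ is any number with
$$
M>\max_{i,q}\ \max_{x\in\partial\mathcal O_i}\frac{k\,|\nabla h_i(x)^\top T(x)|}{\delta\,(1-h_i(b_i^q))}. \tag{8}
$$
The jump map is $q^+=1-q$, and
$$
\mathcal J_q:=\bigcup_i\{x\in\mathcal W\cap\hat{\mathcal O}_i:\angle(x-b_i^q,\,p_i^q)\le\alpha\},\qquad
\mathcal F_q:=\overline{\mathcal W\setminus\mathcal J_q}. \tag{9}
$$

**Theorem 4.** *For all small $\alpha>0$, the sets $\mathcal J_0$ and $\mathcal J_1$ are disjoint. For such $\alpha$, every maximal solution of (1), (7), (9) from $\mathcal W\times\{0,1\}$ is complete, stays in $\mathcal W$ and jumps at most once. Objectives ii)–iii) hold.*

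## VII. Conclusions

Connectedness of the free space is necessary and sufficient for safe, global and minimally invasive navigation by hybrid feedback. One bit of memory always suffices, and one jump suffices when the boundary is bounded.

Two questions are left open. The first is whether a uniform bound on the jumps holds for planar workspaces with unbounded boundary. The second is whether finitely many modes suffice when only a local range scan is available, instead of the shape of the nearby obstacle.

## Appendix

### 1) Proof of Theorem 1

Smoothness and objective iii) follow from (4). On $\mathcal G$ we have $\|\kappa_q\|\le\|f_q\|=k\|x\|$. Outside $\mathcal G$ we have $\|\kappa_q\|\le kr\le k\|x\|$. The sets $\mathcal J_q$ lie in $\mathcal N_\epsilon$, and they are closed in $\Omega$ by local finiteness.

Each $V_q$ has compact sublevel sets and is positive away from $0$. Its nonzero critical points lie in $\mathcal J_q^\circ$. Since $\nabla V_1^\top f_1=(\nabla V^\top f)\circ\varphi^{-1}$, (2) and (5) give
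$$
\nabla V_q^\top\kappa_q<0\ \text{ on }\mathcal F_q\setminus\{0\},\qquad V_{1-q}<V_q\ \text{ on }\mathcal J_q. \tag{10}
$$
Hence $V_q(x)$ never increases along a solution. If its initial value is $a$, then $x$ stays in the compact set $Z:=\{V_0\le a\}\cup\{V_1\le a\}\subset\Omega$.

A maximal solution with bounded domain would therefore have a final point $(x,q)$. If $x\in\mathcal J_q$, the solution can be extended by a jump. Otherwise $x$ lies in the open set $\Omega\setminus\mathcal J_q\subset\mathcal F_q$, and the solution can be extended by flow. So maximal solutions are complete, which proves i).

On the compact sets $\mathcal J_q\cap Z$, the difference $V_q-V_{1-q}$ has a positive lower bound. Thus the solution has finitely many jumps, after which it flows forever in one mode $q$. For each $a'>0$, the derivative in (10) is bounded away from zero on $\mathcal F_q\cap\{a'\le V_q\le a\}$. Hence $V_q(x)\to0$, and so $x\to0$.

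Finally, a small ball about the origin lies in $\mathcal K$. There no jump is possible and $\dot x=-kx$, which gives stability. ∎

### 2) Proof of Theorem 2

Take $f$, $v_c$ and $\mathcal E$ from Lemma 5. Let $G$ be the set of points whose $f$-orbit converges to $0$ and avoids $\mathcal E$. The set $\mathcal E$ is closed in $\Omega$, and each such orbit enters a small invariant ball about $0$ that misses $\mathcal E$. By continuous dependence on initial conditions, $G$ is open.

Since $\varphi^{\pm1}(c)\in G$, we can choose $\delta_c\le e_c$ so that (5) holds and
$$
\varphi(\mathcal J_0)\cup\varphi^{-1}(\mathcal J_0)\subset G.
$$
The proof of Theorem 1 applies to these choices.

A jump from mode $1$ occurs at some $x\in\mathcal J_1=\varphi(\mathcal J_0)\subset G$. The $f_0$-orbit of $x$ avoids $\mathcal E\supset\mathcal J_0$, so no further jump is possible.

A jump from mode $0$ occurs at some $x\in\mathcal J_0$, so $\varphi^{-1}(x)\in G$. The $f_1$-orbit of $x$ is the image under $\varphi$ of the $f$-orbit of $\varphi^{-1}(x)$. It therefore avoids $\varphi(\mathcal E)\supset\mathcal J_1$, and again no further jump is possible. ∎

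### 3) Proof of Theorem 3

*Step 1: the obstacles.* For an open spherical cap $\Theta\subset\mathbb S^{n-1}$, fix a closed geodesic radius $\gamma$ joining its center to its rim. There is a sequence of pairwise disjoint open caps in $\Theta\setminus\gamma$ such that every open set meeting $\gamma$ contains one of them. We call these caps the *children* of $\Theta$.

To construct them, list the members of a countable base of the sphere that meet $\gamma$. In each, pick a cap whose closure lies in $\Theta\setminus\gamma$ and misses the closures of the earlier caps. This is possible because the earlier closures miss $\gamma$, and because $\Theta\setminus\gamma$ accumulates at every point of $\gamma$ when $n\ge3$.

Start from a cap of radius $\pi/4$ and take children repeatedly. Enumerate all the resulting caps as $\Theta_1,\Theta_2,\dots$, with parents before children. Let $\theta_j$ and $\gamma_j$ be the center and the chosen radius of $\Theta_j$. Two caps intersect only if one descends from the other.

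With $R_0:=0$, choose $R_j\ge R_{j-1}+10$ so large that $B_j:=\bar B(R_j\theta_j,3)$ lies in the open cone over $\Theta_j$. The obstacles are the rings
$$
\mathcal O_j:=\{x:\ \theta_j^\top x=R_j,\ \|x-R_j\theta_j\|=2\}.
$$
Their union is a closed submanifold of codimension two, so $\Omega$ is connected. Let $S_j^\pm$ be the spheres $\|x\|=R_j\pm4$.

Consider any feedback achieving i)–iii). Outside the balls $B_j$, all motion is radial and inward.

*Step 2: for each $j$ and $q$, some child of $\Theta_j$ has the following property. A solution that is on $S_j^+$ in mode $q$, with $x/\|x\|$ in that child, must jump before reaching $S_j^-$.*

Let $\mathcal I$ be the set of $\theta\in\mathbb S^{n-1}$ such that the $\kappa_q$-orbit of $(R_j+4)\theta$ meets $\Omega\setminus\mathcal F_q$ before it meets $S_j^-$. This set is open, so it suffices to show that it meets $\gamma_j$.

Suppose it does not. Then each orbit from $(R_j+4)\gamma_j$ is a solution of (1) until it reaches $S_j^-$, and by i)–ii) it does reach $S_j^-$. The crossing is transversal, so the hitting time is continuous. These orbit segments therefore define a continuous map of a square into $\Omega$.

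The boundary loop of the square consists of a path on $S_j^+$, a path on $S_j^-$, and the orbits from the two ends of $\gamma_j$. Both of these orbits are radial segments, because those segments lie in $\mathcal W_1$. One passes through $R_j\theta_j$, and the other misses $B_j$. The loop thus crosses the flat disc bounded by $\mathcal O_j$ exactly once, transversally. Its linking number with $\mathcal O_j$ is $\pm1$, so it cannot bound a square in $\Omega$. This is a contradiction.

*Step 3: many jumps.* Let $q_1,q_2,\dots$ run through $\mathcal Q$ periodically. Put $j_1:=1$, and let $\Theta_{j_{m+1}}$ be the child given by Step 2 for $(j_m,q_m)$. Fix $L$, and start a maximal solution on $S^+_{j_L}$ with direction in $\Theta_{j_{L+1}}$.

Between $S^+_{j_m}$ and $S^-_{j_m}$ the direction changes only inside $B_{j_m}$, so a direction in $\Theta_{j_m}$ remains in $\Theta_{j_m}$. Among the caps of smaller index, only ancestors meet $\Theta_{j_m}$. Hence the solution next moves radially to $S^+_{j_{m-1}}$. By downward induction, it reaches every $S^+_{j_m}$, $m\le L$, with direction in $\Theta_{j_{m+1}}$.

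If the solution crossed $|\mathcal Q|$ consecutive shells of this chain without jumping, its mode would equal $q_m$ at one of them. This contradicts Step 2. The solution therefore jumps at least $\lfloor L/|\mathcal Q|\rfloor$ times, and $L$ is arbitrary. ∎

### 4) Proof of Theorem 4

Since $h_i$ is convex,
$$
\nabla h_i(x)^\top(x-b)\ge h_i(x)-h_i(b)>0\qquad\text{whenever }h_i(b)<1\le h_i(x). \tag{11}
$$
In particular, $\nabla s^\top(x-a_i)\ge0$. So $DT=sI_n+(x-a_i)\nabla s^\top$ is invertible, and on $\{h_i\le1+2\eta\}$ the map $T$ is strictly increasing along rays from $a_i$. It agrees with the identity on the boundary of that set. Thus $T$ is a diffeomorphism of $\mathbb R^n$ that maps $\hat{\mathcal O}_i$ homothetically onto $\mathcal P_i$.

The first term of (7) equals $-k(DT)^{-1}T$. In the coordinates $y=T(x)$, the flow is therefore
$$
\dot y=-ky+M\zeta(h_i(x))(y-p_i^q)\ \text{ in }\mathcal P_i,\qquad \dot y=-ky\ \text{ outside }\textstyle\bigcup_i\mathcal P_i. \tag{12}
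$$

As $\alpha\downarrow0$, the compact sets $T(\mathcal J_q\cap\hat{\mathcal O}_i)$ decrease to subsets of the half-lines $\{tp_i^q:t>1\}$. The half-lines for $q=0$ and $q=1$ are disjoint, so $\mathcal J_0\cap\mathcal J_1=\emptyset$ for small $\alpha$.

By (8) and (11), $\nabla h_i^\top\kappa_q>0$ on $\partial\mathcal O_i$. By (12), solutions are bounded. As in Theorem 1, maximal solutions are then complete and stay in $\mathcal W$. Objective iii) and stability are immediate.

Outside the sets $\mathcal P_i$, the point $y$ moves along a ray toward $0$. Each $\mathcal P_i$ is convex, and no such ray meets two of them. So a solution visits at most one $\mathcal P_i$, during a single time interval.

Consider flow in mode $q$ during this visit. Write $p:=p_i^q$, $z:=(y-p)/\|y-p\|$ and $\vartheta:=\angle(z,p)$, which is the angle in (9). From (12),
$$
\frac{d}{dt}\cos\vartheta=-\frac{k\|p\|\sin^2\vartheta}{\|y-p\|},\qquad \frac{d}{dt}\|y-p\|\ge-k\,z^\top y. \tag{13}
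$$
After a jump into mode $q$ we have $x\notin\mathcal J_q$, so $\vartheta>\alpha$. By (13), $\vartheta$ does not decrease. Hence there is no second jump.

It remains to exclude flowing in $\mathcal P_i$ forever. Suppose first that $\vartheta\equiv0$. The only point of $\mathcal F_q\cap\hat{\mathcal O}_i$ with $\vartheta=0$ lies on $\partial\hat{\mathcal O}_i$, and there $\dot y=-ky\neq0$. So this case is impossible.

Otherwise, (13) gives $\vartheta\to\pi$. At points of the compact set $T(\mathcal W)\cap\mathcal P_i$ with $\vartheta=\pi$, the point $y$ lies strictly between $p$ and $0$, so $-z^\top y=\|y\|>0$. By compactness, $\frac d{dt}\|y-p\|$ eventually exceeds a positive constant. This contradicts boundedness.

Therefore $\dot y=-ky$ eventually holds forever, and $x=T^{-1}(y)\to0$. ∎

### 5) Proof of Proposition 1

If $\mathcal O$ is bounded, a large sphere is not null-homotopic in $\Omega$, so $\Omega$ is not contractible.

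Suppose that $\mathcal J_q\subset\{0\}$ for some $q$. Then $\mathcal F_q=\Omega$ by closedness, so every orbit of $\kappa_q$ is a solution of (1). By i)–ii) and Fact 4, $\Omega$ would be contractible. Hence each $\mathcal J_q$ contains a nonzero point, at which a solution can jump. If there were only one mode, jumping forever at that point would give a complete solution that violates ii). ∎

### 6) Proof of Proposition 2

We modify the proof of Lemma 4. Near $\partial\mathcal W$, the function $d$ is smooth on $\mathcal W$ and $\|\nabla d\|=1$. Choose $w_0$ smooth on $\mathcal W$ and positive on $\Omega$, equal to $e^{\lambda d}-1$ near $\partial\mathcal W$ and to $e^{-\lambda\|x\|^2}$ on $\{d>\epsilon/4\}$. The Laplacians of these two expressions are
$$
\lambda e^{\lambda d}(\lambda+\Delta d)\qquad\text{and}\qquad(4\lambda^2\|x\|^2-2n\lambda)e^{-\lambda\|x\|^2}.
$$
For large $\lambda$, we thus have $\Delta w_0>0$ on $\mathcal N_{\epsilon/2}\setminus Z$ for some compact $Z\subset\mathcal N_{\epsilon/2}$.

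Take $w$ from Lemma 3(a) for $Z$ and $\epsilon/2$. For large $M$, the function $U:=w_0+Mw$ has all the properties used in the proof of Lemma 4. Near $\partial\mathcal W$, the resulting field $-\nabla V^*$ is a positive multiple of $\nabla d$.

The nonzero critical points of $V^*$ therefore form a compact subset of $\mathcal N_{\epsilon/2}$. In the Morse perturbation, use a cutoff that is compactly supported in $\mathcal N_{\epsilon/2}$ and equal to $1$ near this subset. Then $V=V^*$ near $\partial\mathcal W$, and $\mathcal C$ is finite.

Since $\mathcal C$ is finite, the base step in the proof of Lemma 5, with $a_1$ above all critical values, proves that lemma with $f=g$. Multiply $f$ by a positive smooth function, equal to $1$ near $\mathcal W_\epsilon$, so that $f=\nabla d$ near $\partial\mathcal W$. This does not change the orbits.

Near $\partial\mathcal W$, the map $\varphi$ is the identity and we may take $\omega=1$. So (4) extends smoothly to $\mathcal W$ and points strictly inward. A solution from $\partial\mathcal W$ enters $\Omega$ immediately without jumping, and Theorem 2 then applies. ∎

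### 7) Proof of Proposition 3

Let $d_i$ be the distance to $\mathcal O_i$, and let $V_q^i$ be the potentials constructed for $\mathcal O_i$ alone. Set $V_q:=V_q^i$ on $\{0<d_i\le\epsilon\}$ and $V_q:=\|x\|^2$ on $\mathcal W_\epsilon$. These definitions agree near the interfaces, as do those of the vector fields.

The sublevel set $\{V_q\le a\}$ is the union of the compact sets $\{V_q^i\le a\}\cap\{d_i\le\epsilon\}$ and $\mathcal W_\epsilon\cap\{\|x\|^2\le a\}$. The inequalities (10) hold on each piece. Hence the proof of Theorem 1 applies. ∎

### 8) Proof of Lemma 1

Since $H_1(\mathbb R^n)=0$, the Mayer–Vietoris sequence shows that $H_0(\mathcal D\cap\Omega)\to H_0(\mathcal D)\oplus H_0(\Omega)$ is injective. For $x,y\in\mathcal D'\cap\Omega$, the class $[x]-[y]$ maps to zero. So $x$ and $y$ are joined by a path in $\mathcal D\cap\Omega$, and this path stays in $\mathcal D'$. ∎

### 9) Proof of Lemma 2

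Put $s:=\|x-p\|^2$ and $\tau:=\rho^2-s$. Differentiation gives
$$
\Delta b=2\lambda b\,\tau^{-4}\,(2\lambda s-n\tau^2-4s\tau).
$$
For $\delta^2\le s<\rho^2$, the last factor is at least $2\lambda\delta^2-(n+4)\rho^4>0$. ∎

### 10) Proof of Lemma 3

Let $\mathcal S$ be the set of points $x\in\mathcal N_\epsilon$ at which some admissible $w$ has $w(x)>0$ and $\Delta w(x)>0$. This set is open. Finite sums of admissible functions are admissible, so (a) holds for every compact $Z\subset\mathcal S$. We will show that $\mathcal S=\mathcal N_\epsilon$, using the following rule.

*Repair rule.* Let $v\ge0$ be smooth, compactly supported in $\Omega$, and have a profile. Suppose that $\Delta v\ge0$ on $\mathcal N_\epsilon\setminus Z$ for a compact $Z\subset\mathcal S$. Take $w$ as in (a) for $Z$. Then $v+Mw$ is admissible for large $M$. In particular, every point of $\mathcal N_\epsilon$ at which $v>0$ and $\Delta v>0$ belongs to $\mathcal S$.

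*Step 1: $\mathcal S$ is a union of components of $\mathcal N_\epsilon$.* Let $x\in\mathcal N_\epsilon$ lie in the closure of $\mathcal S$. Choose $p\in\mathcal S$ and $0<\delta<\rho$ with
$$
x\in B(p,\rho),\qquad \bar B(p,\rho)\subset\mathcal N_\epsilon,\qquad \bar B(p,\delta)\subset\mathcal S.
$$
The corresponding bump has the zero profile. By Lemma 2 and the repair rule with $Z=\bar B(p,\delta)$, we get $x\in\mathcal S$. So $\mathcal S$ is both open and closed in $\mathcal N_\epsilon$.

*Step 2: induction on the distance to the target.* Put $\mathcal D:=\{d<\epsilon\}$. For a component $\mathcal D'$ of $\mathcal D$, let $r(\mathcal D'):=\operatorname{dist}(0,\mathcal D')$, which is at least $d(0)-\epsilon>0$. We prove by induction on $m\ge0$ that
$$
r(\mathcal D')<m\epsilon/4\quad\Longrightarrow\quad\mathcal D'\cap\Omega\subset\mathcal S. \tag{14}
$$
The case $m=0$ is vacuous.

Assume (14) for $m$, and set $\rho:=(m+1)\epsilon/4$. Let $b$ be the bump with center $0$ and radii $(\delta,\rho)$, where $\delta<\min\{\rho,\,d(0)-\epsilon\}$. Let $\chi:\mathbb R^n\to[0,1]$ be smooth, equal to $0$ on $\{d\le\epsilon/4\}$ and to $1$ on $\{d\ge\epsilon/2\}$.

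The function $v:=\chi b$ is compactly supported in $\Omega$, and it has a profile with negative derivative on $[0,\rho^2)$. By Lemma 2, $\Delta v\ge0$ on $\mathcal N_\epsilon\setminus Z$, where
$$
Z:=\{\epsilon/4\le d\le\epsilon/2\}\cap\bar B(0,\rho).
$$
If $x\in Z$, then $B(x,\epsilon/2)\subset\mathcal D$. The component $\mathcal D'$ containing $x$ thus satisfies $r(\mathcal D')\le\rho-\epsilon/2<m\epsilon/4$. Hence $Z\subset\mathcal S$ by (14), and the repair rule applies to $v$. This proves (b) for this value of $\rho$.

Now let $\mathcal D'$ be any component with $r(\mathcal D')<\rho$, and let $y$ be a point of its closure nearest to $0$. Since $\mathcal D'$ is open and $y\ne0$, the point $y$ lies on $\partial\mathcal D'$, so $d(y)=\epsilon$. Points $x\in\mathcal D'$ close to $y$ satisfy $\epsilon/2<d(x)<\epsilon$ and $\delta<\|x\|<\rho$. At these points $v>0$ and $\Delta v>0$, so they belong to $\mathcal S$.

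By Lemma 1 and Step 1, $\mathcal D'\cap\Omega\subset\mathcal S$. This proves (14) for $m+1$. Letting $m\to\infty$ gives (a) and (b). ∎

### 11) Proof of Lemma 4

Apply Lemma 3 with $\epsilon/2$ in place of $\epsilon$. Let $Z_1,Z_2,\dots$ be compact sets whose union is $\mathcal N_{\epsilon/2}$. Let $w_m$, with profile $\Phi_m$, be the sum of the functions given by (a) for $Z_m$ and by (b) for $\rho=m$. Choose $t_m>0$ so that the $C^m$ norms of $t_mw_m$ and $t_m\Phi_m$ are at most $2^{-m}$.

The sums $U:=\sum t_mw_m$ and $\Phi:=\sum t_m\Phi_m$ are smooth and have these properties:

- $\Phi>0$ and $\Phi'<0$ on $[0,\infty)$, and $\Phi\to0$ at infinity;
- $U>0$ on $\Omega$, and $\{U\ge a\}$ is a compact subset of $\Omega$ for each $a>0$;
- $\Delta U>0$ on $\mathcal N_{\epsilon/2}$;
- $U$ and $\Phi(\|x\|^2)$ agree on $\mathcal W_{\epsilon/2}$, together with all their derivatives.

The function $U$ attains its maximum, and cannot do so in $\mathcal N_{\epsilon/2}$. So the maximum is $\Phi(0)$, and it is attained only at $0$.

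Hence $V^*:=\Phi^{-1}\circ U$ is well defined and smooth on $\Omega$, positive away from $0$, and has compact sublevel sets. On $\mathcal W_{\epsilon/2}$ it equals $\|x\|^2$ and has gradient $2x$. A nonzero critical point of $V^*$ therefore lies in $\mathcal N_{\epsilon/2}$, and at such a point
$$
\Delta V^*=(\Phi^{-1})'(U)\,\Delta U<0.
$$

Let $\chi$ be a smooth cutoff equal to $1$ on $\{d\le\epsilon/2\}$ and to $0$ on $\{d\ge3\epsilon/4\}$. On $\{0<d\le3\epsilon/4\}$, the function $V^*$ satisfies three open pointwise conditions:

- it is positive;
- its gradient is nonzero wherever $d\ge\epsilon/2$;
- at each point, its gradient is nonzero or its Laplacian is negative.

By Fact 1, there is a Morse function $V'$ so close to $V^*$ that $V:=V^*+\chi(V'-V^*)$ satisfies the same conditions and $|V-V^*|\le1$.

Then $V$ has compact sublevel sets and equals $\|x\|^2$ on $\{d>3\epsilon/4\}$. Its nonzero critical points lie in $\mathcal N_{\epsilon/2}$, where $V=V'$, so they are nondegenerate. Their Hessians have negative trace, and hence a negative eigenvalue. ∎

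### 12) Proof of Lemma 5

Choose regular values $a_1<a_2<\cdots$ of $V$ that tend to infinity.

- In case (a), $\mathcal N_\epsilon$ is bounded. Take $a_1>\sup_{\mathcal N_\epsilon}\|x\|^2$ and set $\mathcal H:=\mathcal N_\epsilon\cap\{V\ge a_1\}$. On $\Omega\cap\partial\mathcal N_\epsilon$ we have $V=\|x\|^2<a_1$.
- In case (b), take $a_1>R^2$ and set $\mathcal H:=\{V\ge a_1\}$.

In both cases $\mathcal H$ is open and closed in $\{V\ge a_1\}$, misses $\mathcal K$, and contains every critical point with $V>a_1$. A $g$-orbit starting in $\mathcal H$ stays in $\mathcal H$ as long as $V\ge a_1$.

Each $\Sigma_j:=\mathcal H\cap\{V=a_j\}$ is a compact hypersurface, possibly empty, with finitely many components. The set $\mathcal R$ is dense and invariant under $g$, and $g$ is transversal to $\Sigma_j$. So $\mathcal R\cap\Sigma_j$ is dense in $\Sigma_j$. Since $\mathcal R$ is open and dense, there are also arbitrarily small $v_c$ satisfying (3) with both points $c\pm v_c$ in $\mathcal R$.

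We proceed by induction on $j$. After stage $j$, the following objects are fixed:

- the field $f$ on $\{V\le a_j\}$, equal to $g$ near $\{V=a_j\}$;
- the vectors $v_c$ and radii $e_c$ for the finitely many $c$ with $V(c)<a_j$, such that $\bar B(c,e_c)\subset\{V<a_j\}$.

Call a point of $\{V\le a_j\}$ *good* if its $f$-orbit converges to $0$ and avoids these balls. Good points form a relatively open set. We maintain two properties: all the points $c\pm v_c$ chosen so far are good, and each component of $\Sigma_j$ contains a good point.

*Base step.* Put $f:=g$ on $\{V\le a_1\}$. For each $c$ with $V(c)<a_1$, choose $v_c$ satisfying (3) with $c\pm v_c\in\mathcal R$. Also pick a point of $\mathcal R$ in each component of $\Sigma_1$. The orbits of these finitely many points, together with $0$, form a compact set disjoint from $\mathcal C$. Choose the radii $e_c$ so that the balls miss this set and lie in $\{V<a_1\}$.

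*Induction step.* For each $c$ with $a_j<V(c)<a_{j+1}$, choose $v_c$ satisfying (3) with
$$
c\pm v_c\in\mathcal R\cap\mathcal H\cap\{V>a_j\}.
$$
Let $X$ be the finite set formed by these points and by one point of $\mathcal R$ from each component of $\Sigma_{j+1}$.

Choose $\eta\in(0,a_{j+1}-a_j)$ so that $[a_j,a_j+\eta]$ contains no critical value and $V>a_j+\eta$ on $X$. The flow of $\nabla V/\|\nabla V\|^2$ identifies the slab $\mathcal H\cap\{a_j\le V\le a_j+\eta\}$ with $\Sigma_j\times[0,\eta]$. In the resulting coordinates $(y,s)$,
$$
V=a_j+s,\qquad g=-\mu\,\partial_s,\qquad \mu:=\tfrac k2\|\nabla V\|^2>0.
$$

The $g$-orbits of $X$ enter the slab at finitely many points $(y,\eta)$. By Fact 3, applied to each component, an isotopy of $\Sigma_j$ moves all these $y$ to good points. Parametrize the isotopy by $s$ decreasing from $\eta$ to $0$, keeping it stationary near both ends. Let $Y_s$ be its velocity field with respect to the time $\eta-s$. Define
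$$
f:=\mu\,(-\partial_s+Y_s)
$$
in the slab, and $f:=g$ on the rest of $\{a_j\le V\le a_{j+1}\}$.

Then $\nabla V^\top f=\nabla V^\top g$, and every $f$-orbit from $X$ reaches $\Sigma_j$ at a good point. The portions of these orbits in $\{V\ge a_j\}$ form a compact set disjoint from $\mathcal C$. Choose the new balls so that they miss this set and lie in $\{a_j<V<a_{j+1}\}$.

All points of $X$ are now good. Earlier good points remain good, because their orbits stay in $\{V\le a_j\}$. This completes the induction.

The modifications of $g$ are locally finite and lie in $\mathcal H$. So $f$ is smooth and satisfies (2). Every point $c\pm v_c$ remains good at all later stages, which proves the lemma. ∎
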